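\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}
\usepackage{babel}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\eps}{\varepsilon}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Singular drift and gradient noise via symmetry]{Stochastic evolution
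equations with singular drift and gradient noise: a short proof via symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of T\"olle's well-posedness theorem for
stochastic $p$-Laplace-type and total variation-type flows on the torus with
gradient Stratonovich noise. Under the hypotheses of that theorem, the noise
acts by random orthogonal maps which preserve the energy. Applying these maps
to deterministic Euler polygons gives one sequence of finite-dimensional
processes, from which both existence and uniqueness follow. The
curvature-dimension condition and the doubling condition are not needed, and
$C^1$-coefficients suffice.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Stratonovich equation
\begin{equation}\label{eq:formal}
\begin{aligned}
dX_t&=\div(a^\ast\phi(a\nabla X_t))\,dt
      +\langle b\nabla X_t,\circ\,dW_t\rangle,\quad t\in(0,T],\\
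X_0&=x,
\end{aligned}
\end{equation}
on $\T^d=\R^d/\Z^d$. The coefficients $a$ and $b$ are matrix fields, $W$ is a
Wiener process in $\R^N$, and $\phi=\partial\psi$ for a radial convex function
$\psi$ of at most quadratic growth. The model case is
$\psi(\zeta)=\frac1p|\zeta|^p$ with $1\le p\le2$, where $p=1$ gives the total
variation flow.

T\"olle \cite[Theorem 4.1]{T} proved that \eqref{eq:formal} is well-posed for
$L^2$-data in the sense of stochastic variational inequalities (SVI). His
proof, the only one we know of, regularizes the equation with five parameters
and solves the regularized problem by the theory of \cite{GT14}. The
parameters are removed by means of $H^1$- and $H^2$-estimates. These rest on a
Bakry--\'Emery gradient bound and on the defective intertwining theorem of
\cite{Sh}.

The proof below starts from the geometric meaning of hypotheses (D) and (R) of
\cite{T}: the flow of each row of $b$ preserves the Lebesgue measure and the
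metric $(a^\ast a)^{-1}$. It therefore preserves the energy $\Psi$ of the
drift, and also each eigenspace of $\div(a^\ast a\nabla\,\cdot)$. On these
finite-dimensional spaces the noise is a linear matrix equation, whose
solution $U_t$ is orthogonal and preserves $\Psi$. We take implicit Euler
polygons for the \emph{deterministic} gradient flow of $\Psi$, move their
vertices into the span of the eigenfunctions, and apply $U_t$. The resulting
processes are approximate solutions, which gives existence. They are also
admissible test processes, which gives uniqueness. There is a single passage to
the limit, and no estimate on spatial derivatives of the solution. Only
textbook tools are used, such as the spectral theorem for compact operators,
linear stochastic equations in finite dimensions, and It\^o's formula.

Several ideas are taken from earlier work. Removing Stratonovich noise by a
random transformation goes back to Doss \cite{Do} and Sussmann \cite{Su}; for
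stochastic evolution equations see \cite{DIT,BCF,BBHT}. Closest to this note
are \cite{CT} and \cite{MR}, which treat $a=1$ on bounded domains. Munteanu and
R\"ockner \cite{MR} work with commuting groups that leave the Laplacian
invariant. Ciotir and T\"olle \cite{CT} identify the role of Killing vector
fields. In their introduction they also consider composing the deterministic
solution with a random change of variables, and set this aside because that
solution is too irregular for It\^o's formula. Our use of eigenspaces avoids
this obstacle. The observation that an Euler polygon satisfies an evolution
variational inequality with a small residual is taken from Nochetto, Savar\'e
and Verdi \cite{NSV}. Proving uniqueness by testing with approximate solutions
is the usual method for SVI, as in \cite{BR,GT16,T}.

Theorem \ref{thm:main} below contains \cite[Theorem 4.1]{T}; see Remark
\ref{rem:constant} for a constant omitted in the definition given there. It
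also gives somewhat more. We drop the curvature-dimension condition (BE) and
the doubling and coercivity conditions on $\psi$, and we take $a$ and $b$ in
$C^1$ instead of $C^2$. The solution has continuous paths in $L^2(\T^d)$, and
it is the image under $U_t$ of the deterministic gradient flow (Remark
\ref{rem:formula}).

\subsection*{Notation}

We write $H=L^2(\T^d)$, with norm $\|\cdot\|$ and inner product
$(\cdot,\cdot)$, and $S=H^1(\T^d)$. The symbols $|\cdot|$ and
$\langle\cdot,\cdot\rangle$ refer to Euclidean space, a star denotes a transpose
or an adjoint, and $1$ is the identity operator. Throughout, $T>0$ is fixed and
$W=(W^1,\dots,W^N)$ is a standard Wiener process on a stochastic basis
$(\Omega,\Fcal,\{\Fcal_t\}_{t\ge0},\P)$ with the usual conditions. Statements
in \cite{T} are numbered as in its arXiv version.

\subsection*{Organization of the paper}

Section \ref{sec:hyp} lists the hypotheses and constructs $U_t$. Section
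\ref{sec:svi} recalls the notion of solution. The theorem is stated and proved
in Section \ref{sec:main}.

\section{Main hypotheses}\label{sec:hyp}

As in \cite{T}, equation \eqref{eq:formal} stands for the It\^o inclusion
\begin{equation}\label{eq:spde}
dX_t\in-\partial\Psi(X_t)\,dt+\tfrac12L^bX_t\,dt+BX_t\,dW_t,\qquad X_0=x,
\end{equation}
whose terms we now define. Assumptions \ref{as:ab} and \ref{as:N} are in force
for the rest of the paper.

\subsection{The coefficient fields $a$ and $b$}

Put $\A=a^\ast a$. Let $b_1,\dots,b_N$ be the rows of $b$, regarded as vector
fields, with Jacobians $(Db_i)_{lk}=\partial_kb_{il}$.

\begin{assumption}\label{as:ab}
The fields $a\in C^1(\T^d;\R^{d\times d})$ and $b\in C^1(\T^d;\R^{N\times d})$
satisfy, on $\T^d$, for some $\kappa>0$, all $\zeta\in\R^d$ and all
$1\le i\le N$,
\begin{gather}
|a\zeta|^2\ge\kappa|\zeta|^2,\tag{E}\\
\div b_i=0,\tag{D}\\
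\sum_{k=1}^d b_{ik}\,\partial_k\A=(Db_i)\A+\A(Db_i)^\ast.\tag{R}
\end{gather}
\end{assumption}

Since $\A_{lj}=\sum_pa_{pl}a_{pj}$, the $(l,j)$-entry of (R) reads
\[
\sum_{k,p=1}^d\bigl[b_{ik}(a_{pl}\partial_ka_{pj}+a_{pj}\partial_ka_{pl})
-a_{pk}(a_{pj}\partial_kb_{il}+a_{pl}\partial_kb_{ij})\bigr]=0,
\]
which is the form used in \cite{T}.

By (D), the operators $B_iu=\langle b_i,\nabla u\rangle$ satisfy
$(B_iu,w)=-(u,B_iw)$ for $u,w\in S$. Hence $B=(B_1,\dots,B_N)$ is closable from
$H$ to $H^N$, and $B^\ast f=-\sum_iB_if_i$ for $f\in S^N$. We use the same
letters for the closure and its components, and write
$Bu\,dW=\sum_iB_iu\,dW^i$. The self-adjoint operator $L^b=-B^\ast B$ is the
Dirichlet operator of the form $\int_{\T^d}|b\nabla u|^2\,d\xi$. Its domain
carries the graph norm, and
\begin{equation}\label{eq:Lb}
\|Bu\|_{H^N}^2=-(L^bu,u),\qquad u\in D(L^b).
\end{equation}

Let $\Acal(u,w)=\int_{\T^d}\langle a\nabla u,a\nabla w\rangle\,d\xi$. By (E),
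$\Acal+(\cdot,\cdot)$ is an equivalent inner product on $S$, and $S$ embeds
compactly into $H$. By the spectral theorem, the eigenspaces
\[
\{e\in S:\ \Acal(e,w)=\mu\,(e,w)\text{ for all }w\in S\},\qquad\mu\ge0,
\]
span a space $V$ which is dense in $S$, and those with $\mu\le m$ span a
finite-dimensional space $V_m$. Thus $V=\bigcup_{m\in\N}V_m$. We give $V_m$ the
inner product of $H$.

\subsection{The nonlinearity}

The following is a part of condition (N) of \cite{T}.

\begin{assumption}\label{as:N}
We have $\psi(\zeta)=\theta(|\zeta|)$, where $\theta:[0,\infty)\to[0,\infty)$
is convex and continuous and, for some $C>0$,
\[
\theta(0)=0,\qquad\theta(r)\le C(1+r^2)\quad(r\ge0).\tag{N$'$}
\]
\end{assumption}

Let $\tilde\Psi(u)=\int_{\T^d}\psi(a\nabla u)\,d\xi$ for $u\in S$ and
$\tilde\Psi=+\infty$ on $H\setminus S$. The energy $\Psi$ is the lower
semi-continuous envelope of $\tilde\Psi$ in $H$. It is convex,
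$0\le\Psi\le\tilde\Psi$, and $\Psi(0)=0$. The growth bound makes $\tilde\Psi$
finite and continuous on $S$. As $V$ is dense in $S$, the envelope can be
computed within $V$:
\begin{equation}\label{eq:envelope}
\Psi(u)=\sup_{\delta>0}\ \inf\{\tilde\Psi(v):\ v\in V,\ \|v-u\|<\delta\},
\qquad u\in H.
\end{equation}

\subsection{Symmetries generated by the noise}

\begin{lem}\label{lem:flow}
Each $B_i$ maps $V_m$ into itself, and the orthogonal maps $e^{sB_i}$,
$s\in\R$, of $V_m$ preserve $\tilde\Psi$. Moreover, $V\subset D(L^b)$ and
$L^b=\sum_iB_i^2$ on $V$.
\end{lem}

\begin{proof}
Let $\chi_s$ be the flow of $b_i$, a group of $C^1$-diffeomorphisms of $\T^d$.
Its Jacobian $J_s$ solves $\dot J_s=Db_i(\chi_s)J_s$ with $J_0=1$, so
$\det J_s=1$ by (D) and Liouville's formula. The linear problem
\[
\dot M_s=Db_i(\chi_s)M_s+M_sDb_i(\chi_s)^\ast,\qquad M_0=\A,
\]
is solved by $J_s\A J_s^\ast$ and, by (R), also by $\A\circ\chi_s$. So these
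two matrices are equal. For $\tau_su=u\circ\chi_s$ the chain rule gives
$\nabla\tau_su=J_s^\ast\,((\nabla u)\circ\chi_s)$, and hence
\[
|a\nabla\tau_su|=|a\nabla u|\circ\chi_s,\qquad u\in S.
\]
Thus $\tau_s$ is a linear bijection of $S$ which preserves $(\cdot,\cdot)$,
$\Acal$ and $\tilde\Psi$. In particular, it preserves every eigenspace, and so
it preserves $V_m$.

The identity $\tau_su-u=\int_0^s\tau_rB_iu\,dr$ holds for $u\in C^1(\T^d)$, and
by density it holds in $H$ for $u\in S$. For $u\in V_m$ it gives
$B_iu=\lim_{s\to0}(\tau_su-u)/s\in V_m$, and then $\tau_s=e^{sB_i}$ on $V_m$.
Finally, $Bu\in S^N$, so $u\in D(L^b)$ and $L^bu=-B^\ast Bu=\sum_iB_i^2u$.
\end{proof}

By Lemma \ref{lem:flow}, the equation
\begin{equation}\label{eq:U}
dU_t=\tfrac12L^bU_t\,dt+\sum_{i=1}^NB_iU_t\,dW^i_t,\qquad U_0=1,
\end{equation}
is on each $V_m$ a linear matrix equation with constant coefficients. It has a
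unique continuous adapted solution. By uniqueness, the solutions for different
$m$ are almost surely consistent, so they define linear maps $U_t:V\to V$.

\begin{lem}\label{lem:U}
Almost surely, for all $t$, the map $U_t$ extends to an orthogonal operator on
$H$, and $\Psi\circ U_t=\Psi$.
\end{lem}

\begin{proof}
Let $F:V_m\to\R$ be continuous and invariant under all $e^{sB_i}$. We claim
that, almost surely, $F(U_tv)=F(v)$ for all $t$ and all $v\in V_m$. By
continuity it suffices to treat a fixed $v$. If $F$ is smooth, It\^o's formula
for $y_t=U_tv$ reads
\[
dF(y_t)=\sum_i\frac{d}{ds}\Big|_{s=0}F(e^{sB_i}y_t)\,dW_t^i
+\frac12\sum_i\frac{d^2}{ds^2}\Big|_{s=0}F(e^{sB_i}y_t)\,dt=0.
\]
A general $F$ is the pointwise limit of its convolutions with a sequence of
radial mollifiers on $V_m$. These are again invariant, because $e^{sB_i}$ is
orthogonal. This proves the claim.

Apply the claim to $F=\|\cdot\|$ and $F=\tilde\Psi$, for every $m$. It shows
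that $U_t$ maps each $V_m$, and hence $V$, isometrically onto itself, and that
it preserves $\tilde\Psi$ on $V$. The lemma follows from the density of $V$ in
$H$ and from \eqref{eq:envelope}.
\end{proof}

\begin{example}
If $b$ is constant, then (D) is automatic, and (R) says that $\A$ is constant
in the directions $b_1,\dots,b_N$. In this case
$U_tu=u(\,\cdot+b^\ast W_t)$.
\end{example}

\section{Stochastic variational inequalities (SVI)}\label{sec:svi}

We use the notion of solution of \cite[Definition 3.2]{T}. A quadruple
$(Z_0,Z,G,P)$ is called \emph{admissible} if
$Z_0\in L^2(\Omega,\Fcal_0,\P;S)$, $Z\in L^2([0,T]\times\Omega;D(L^b)\cap S)$,
$G\in L^2([0,T]\times\Omega;H)$ is progressively measurable, $P$ is a bounded
linear operator on $H$ with $P(D(L^b))\subset D(L^b)$, and
\begin{equation}\label{eq:test}
Z_t=Z_0+\int_0^tG_s\,ds+\frac12\int_0^tP^\ast L^bPZ_s\,ds
+\int_0^tBPZ_s\,dW_s,\qquad t\in[0,T].
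\end{equation}

\begin{defn}\label{def:svi}
Let $x\in L^2(\Omega,\Fcal_0,\P;H)$. An \emph{SVI-solution} of \eqref{eq:spde}
is a progressively measurable $X\in L^2([0,T]\times\Omega;H)$ with the
following two properties.
\begin{enumerate}
\item[(i)] \emph{(Regularity)} For some constant $C>0$,
\begin{equation}\label{eq:reg}
\esssup_{t\in[0,T]}\E\|X_t\|^2+2\E\int_0^T\Psi(X_s)\,ds\le C\,\E\|x\|^2.
\end{equation}
\item[(ii)] \emph{(Variational inequality)} For each admissible $(Z_0,Z,G,P)$
and almost all $t\in[0,T]$,
\begin{equation}\label{eq:svi}
\begin{aligned}
&\E\|X_t-Z_t\|^2+2\E\int_0^t\Psi(X_s)\,ds\\
&\quad\le\E\|x-Z_0\|^2+2\E\int_0^t\Psi(Z_s)\,ds
  -2\E\int_0^t(G_s,X_s-Z_s)\,ds\\
&\qquad-\E\int_0^t(L^bPZ_s,PX_s-X_s)\,ds-\E\int_0^t(X_s,L^b(Z_s-PZ_s))\,ds.
\end{aligned}
\end{equation}
\end{enumerate}
The solution is called \emph{time-continuous} if $X\in C([0,T];L^2(\Omega;H))$.
\end{defn}

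The last line of \eqref{eq:svi} equals $\E\int_0^t(X_s,Q_PZ_s)\,ds$, where
\[
Q_P=2L^bP-P^\ast L^bP-L^b.
\]
Note that $Q_1=0$. By the closed graph theorem, $P$ is bounded on $D(L^b)$.
Together with \eqref{eq:Lb}, this shows that $Q_PZ$ and all integrands in
\eqref{eq:test} are square integrable on $[0,T]\times\Omega$. The next lemma is
the computation that motivates \eqref{eq:svi} in \cite{T}.

\begin{lem}\label{lem:ito}
If $(Y_0,Y,G',1)$ and $(Z_0,Z,G,P)$ are admissible, then for all $t\in[0,T]$,
\[
\E\|Y_t-Z_t\|^2=\E\|Y_0-Z_0\|^2
+\E\int_0^t\bigl[2(G'_s-G_s,Y_s-Z_s)+(Y_s,Q_PZ_s)\bigr]\,ds.
\]
\end{lem}

\begin{proof}
The difference $Y-Z$ is an $H$-valued It\^o process with square integrable
initial value and coefficients. So the stochastic integral in It\^o's formula
for $\|Y-Z\|^2$ has mean zero. By \eqref{eq:Lb} and the symmetry of $L^b$, the
remaining terms that involve $b$ add up to
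\begin{multline*}
(L^bY-P^\ast L^bPZ,Y-Z)-(L^b(Y-PZ),Y-PZ)\\
=-(Y,L^bZ)-(PY,L^bPZ)+2(Y,L^bPZ),
\end{multline*}
which is $(Y,Q_PZ)$.
\end{proof}

\section{The main result and its proof}\label{sec:main}

\begin{thm}\label{thm:main}
Assume {\rm(E)}, {\rm(D)}, {\rm(R)} and {\rm(N$'$)}. For every
$x\in L^2(\Omega,\Fcal_0,\P;H)$, the inclusion \eqref{eq:spde} has an adapted
time-continuous SVI-solution $X$. It belongs to $L^2(\Omega;C([0,T];H))$,
starts at $X_0=x$, and satisfies
\begin{equation}\label{eq:energy}
\E\|X_t\|^2+2\E\int_0^t\Psi(X_s)\,ds\le\E\|x\|^2,\qquad t\in[0,T].
\end{equation}
If $Y\in L^2([0,T]\times\Omega;H)$ satisfies Definition
{\rm\ref{def:svi}(ii)} with initial datum $y\in L^2(\Omega,\Fcal_0,\P;H)$, then
\begin{equation}\label{eq:contraction}
\esssup_{t\in[0,T]}\E\|X_t-Y_t\|^2\le\E\|x-y\|^2.
\end{equation}
In particular, the SVI-solution is unique.
\end{thm}

\subsection{The approximating processes}

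We begin with a deterministic lemma. A \emph{polygon} is a continuous path on
$[0,T]$ made of finitely many affine pieces.

\begin{lem}\label{lem:polygon}
Let $z\in V$ and $\eps>0$. There are a polygon $v$ in $V$ with $v(0)=z$ and a
step function $r\ge0$ with $\int_0^Tr\,dt\le\eps$ such that, except at finitely
many times,
\begin{equation}\label{eq:evi}
(\dot v,v-w)+\Psi(v)\le\Psi(w)+r+\eps\|v-w\|^2\qquad\text{for all }w\in H.
\end{equation}
\end{lem}

\begin{proof}
Choose $h=T/M$, $M\in\N$, with $h\Psi(z)<\eps$. Put $u_0=z$. For
$1\le k\le M$, let $u_k$ minimize the convex, coercive and lower
semi-continuous function $\Psi+\frac1{2h}\|\cdot-u_{k-1}\|^2$ on $H$. With
$q_k=(u_k-u_{k-1})/h$, minimality means $-q_k\in\partial\Psi(u_k)$, that is,
\[
(q_k,u_k-w)\le\Psi(w)-\Psi(u_k)\qquad\text{for all }w\in H.
\]
The choice $w=u_{k-1}$ gives $\Psi(u_k)\le\Psi(u_{k-1})$.

Let $0<\delta\le\eps h$. Put $v_0=z$, and use \eqref{eq:envelope} to pick
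$v_1,\dots,v_M\in V$ with $\|v_k-u_k\|\le\delta$ and
$\Psi(v_k)\le\Psi(u_k)+\delta$. Let $u$ and $v$ interpolate linearly between
the values $u_k$ and $v_k$ at the times $kh$. For $(k-1)h<t<kh$ we have
$u=u_k-(kh-t)q_k$, so $(q_k,u-w)\le(q_k,u_k-w)$. Also $\|v-u\|\le\delta$ and
$\|\dot v-q_k\|\le2\delta/h$. Hence
\begin{align*}
(\dot v,v-w)&=(q_k,u-w)+(q_k,v-u)+(\dot v-q_k,v-w)\\
&\le\Psi(w)-\Psi(u_k)+\delta\|q_k\|+\frac\delta h\bigl(1+\|v-w\|^2\bigr).
\end{align*}
By convexity, $\Psi(v)\le\Psi(u_{k-1})+\delta$ on this interval. So
\eqref{eq:evi} holds there with
\[
r=\Psi(u_{k-1})-\Psi(u_k)+\delta\bigl(1+\|q_k\|+h^{-1}\bigr).
\]
The differences telescope, and
$\int_0^Tr\,dt\le h\Psi(z)+\delta T(1+\max_k\|q_k\|+h^{-1})$. Since $h$ and the
$q_k$ do not depend on $\delta$, this is at most $\eps$ for small $\delta$.
\end{proof}

Now fix $x\in L^2(\Omega,\Fcal_0,\P;H)$. Choose $\Fcal_0$-measurable random
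variables $x_n$, each with finitely many values, all in $V$, such that
$x_n\to x$ in $L^2(\Omega;H)$. Apply Lemma \ref{lem:polygon} with $\eps=1/n$ to
each value of $x_n$. This gives an $\Fcal_0$-measurable polygon $v^n$ starting
at $x_n$ and a step function $r^n$, both with finitely many possible paths. Set
\[
X^n_t=U_tv^n_t,\qquad G^n_t=U_t\dot v^n_t.
\]
For fixed $n$, these processes are progressively measurable and bounded, with
values in a single space $V_m\subset D(L^b)\cap S$. The product rule and
\eqref{eq:U} give
\[
dX^n_t=G^n_t\,dt+\tfrac12L^bX^n_t\,dt+BX^n_t\,dW_t,\qquad X^n_0=x_n.
\]
Thus \emph{$(x_n,X^n,G^n,1)$ is admissible}. Next, replace $w$ by $U_t^{-1}w$
in \eqref{eq:evi} and use Lemma \ref{lem:U}. Almost surely, and except at
finitely many times, we obtain
\begin{equation}\label{eq:key}
(G^n_t,X^n_t-w)+\Psi(X^n_t)\le\Psi(w)+r^n_t+\tfrac1n\|X^n_t-w\|^2
\qquad\text{for all }w\in H.
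\end{equation}

\subsection{Passage to the limit}

Add \eqref{eq:evi} for $v^n$ with $w=v^l$ to \eqref{eq:evi} for $v^l$ with
$w=v^n$. The energies are finite and cancel, which leaves
\[
\frac{d}{dt}\|v^n-v^l\|^2\le2(r^n+r^l)+4\|v^n-v^l\|^2.
\]
Since $U_t$ is an isometry, Gronwall's lemma gives, almost surely,
\begin{equation}\label{eq:cauchy}
\sup_{t\le T}\|X^n_t-X^l_t\|^2=\sup_{t\le T}\|v^n_t-v^l_t\|^2
\le e^{4T}\Bigl(\|x_n-x_l\|^2+\frac2n+\frac2l\Bigr).
\end{equation}
So $X^n$ converges in $L^2(\Omega;C([0,T];H))$ to a continuous adapted process
$X$ with $X_0=x$. In particular, $X$ is progressively measurable and lies in
$C([0,T];L^2(\Omega;H))$. The convergence also shows that the error in
\eqref{eq:key} vanishes in the limit: for every
$Z\in L^2([0,T]\times\Omega;H)$,
\[
\rho_n(Z):=2\E\int_0^T\Bigl(r^n_s+\frac1n\|X^n_s-Z_s\|^2\Bigr)\,ds
\longrightarrow0.
\]

\subsection{Existence of solutions}

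Let $(Z_0,Z,G,P)$ be admissible and $t\in[0,T]$. Lemma \ref{lem:ito} with
$Y=X^n$, followed by \eqref{eq:key} with $w=Z_s$, gives
\begin{align*}
&\E\|X^n_t-Z_t\|^2+2\E\int_0^t\Psi(X^n_s)\,ds\\
&\quad\le\E\|x_n-Z_0\|^2
+\E\int_0^t\bigl[2\Psi(Z_s)-2(G_s,X^n_s-Z_s)+(X^n_s,Q_PZ_s)\bigr]\,ds
+\rho_n(Z).
\end{align*}
Let $n\to\infty$ along a subsequence on which $X^n\to X$ in $C([0,T];H)$ almost
surely. For the term with $\Psi(X^n)$, use lower semi-continuity and Fatou's
lemma. All other terms converge, because $G$ and $Q_PZ$ are square integrable.
This proves \eqref{eq:svi} for every $t$. The admissible quadruple $(0,0,0,1)$
gives \eqref{eq:energy}, and \eqref{eq:energy} implies \eqref{eq:reg} with
$C=2$. Hence $X$ is a time-continuous SVI-solution.

\subsection{Uniqueness}

Let $Y$ and $y$ be as in the theorem. Test the variational inequality for $Y$
with $(x_n,X^n,G^n,1)$. As $Q_1=0$, we get, for almost all $t$ and all $n$,
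\[
\E\|Y_t-X^n_t\|^2+2\E\int_0^t\Psi(Y_s)\,ds
\le\E\|y-x_n\|^2+2\E\int_0^t\bigl[(G^n_s,X^n_s-Y_s)+\Psi(X^n_s)\bigr]\,ds.
\]
The right-hand side is finite, so $\E\int_0^t\Psi(Y_s)\,ds<\infty$. Apply
\eqref{eq:key} with $w=Y_s$ and cancel this integral:
\[
\E\|Y_t-X^n_t\|^2\le\E\|y-x_n\|^2+\rho_n(Y).
\]
Letting $n\to\infty$ gives \eqref{eq:contraction}. If $y=x$, then $Y_t=X_t$
almost surely for almost all $t$, and for all $t$ if $Y$ is time-continuous.
This completes the proof of Theorem \ref{thm:main}.\qed

\medskip

We close with two remarks, neither of which is used in the proof.

\begin{rem}\label{rem:formula}
The domain of $\Psi$ is dense in $H$. By \cite[Th\'eor\`emes 3.1 and 3.2]{Br},
each $z\in H$ is therefore the starting point of a unique $u\in C([0,T];H)$
that is locally Lipschitz on $(0,T]$ and satisfies $-\dot u\in\partial\Psi(u)$
almost everywhere. Write $u(t)=e^{-t\partial\Psi}z$. This curve satisfies
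\eqref{eq:evi} almost everywhere with $r=0$ and $\eps=0$. For $z=x(\omega)$ it
can thus take the place of $v^l$ in the derivation of \eqref{eq:cauchy}. It
follows that, almost surely,
\[
X_t=U_t\,e^{-t\partial\Psi}x,\qquad t\in[0,T].
\]
So $\|X_t\|$ and $\Psi(X_t)$ are the same as for the equation without noise.
\end{rem}

\begin{rem}\label{rem:constant}
In \cite[Definition 3.2]{T} a constant $C$ is announced, but it is missing from
the displayed regularity bound. We have restored it in \eqref{eq:reg}. One may
instead read that bound as \eqref{eq:energy}. Theorem \ref{thm:main} covers
both readings, since it proves both bounds and uses neither for uniqueness.
Some such reading is necessary. Indeed, the only process satisfying (ii) has
continuous paths and starts at $x$. So \eqref{eq:reg} with $C=1$ would force
$\Psi(X)=0$ almost everywhere, and then $\Psi(x)=0$ almost surely. For the heat
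equation this excludes every non-constant initial datum.
\end{rem}

\end{document}
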